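\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[colorlinks=true,linkcolor=black,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{letterthm}{Theorem}
\renewcommand{\theletterthm}{\Alph{letterthm}}
\newtheorem{letterdef}[letterthm]{Definition}
\newtheorem{lettercor}[letterthm]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbf C}
\newcommand{\N}{\mathbf N}
\newcommand{\Z}{\mathbf Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\fH}{\mathfrak H}
\newcommand{\fK}{\mathfrak K}
\newcommand{\fM}{\mathfrak M}
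\newcommand{\fc}{\mathfrak c}
\newcommand{\scrH}{\mathscr H}
\newcommand{\rec}{\mathrm{rec}}
\newcommand{\ot}{\otimes}
\newcommand{\ve}{\varepsilon}
\newcommand{\ip}[1]{\langle#1\rangle}
\newcommand{\cspan}{\overline{\operatorname{span}}}

\begin{document}

\title[Irreducible Pythagorean modules of any dimension]{A trichotomy for irreducible Pythagorean representations of any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brothier and Wijesena proved that an irreducible representation of the Cuntz algebra of finite Pythagorean dimension is induced by exactly one irreducible Pythagorean module. We remove the hypothesis on the dimension. The number of irreducible modules inducing a given irreducible representation is always zero, one or the continuum, and we characterise each case. It is one exactly when the representation comes from a recurrent module. Recurrence is therefore the optimal replacement for finite dimensionality in their theorem. All three cases occur in infinite Pythagorean dimension. The same results hold for the diffuse representations of Thompson's groups $F,T,V$.
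\end{abstract}

\maketitle

\section*{Introduction}

A \emph{Pythagorean module} (P-module) is a triple $m=(A,B,\fH)$ where $A,B$ are operators on a Hilbert space $\fH$ with $A^*A+B^*B=1$. Brothier and Jones attached to it a representation $\Pi(m)$ of the Cuntz algebra $\cO=\cO_2$ on a larger space $\scrH$, and hence unitary representations of Thompson's groups $F\subset T\subset V\subset\cO$ \cite{BJ19}. We say that $m$ \emph{induces} these representations. Every representation of $\cO$ is induced by some P-module, and usually by many. One would like to single out a canonical one. The natural candidates are the \emph{irreducible} P-modules, which have no proper nonzero closed subspace stable under $A$ and $B$.

\medskip\noindent
\underline{\bf The finite dimensional theory.}
The main results of Brothier and Wijesena \cite[Theorems B, C, D]{BW24} settle this question when $\dim\fH<\infty$. In that case $\scrH$ has a smallest complete sub-module, and intertwiners restrict to it. Consequently $\Pi$ is a bijection between the classes of finite dimensional irreducible P-modules and those of irreducible representations of $\cO$ of finite P-dimension. The same is true for $F,T,V$ in the diffuse case. For $\cO$, closely related results go back to \cite{BJKW00,DKS01}. The method has since been carried to higher-rank graph algebras \cite{BSW26} and to $\cO_\infty$ \cite{BE26}, again for finite dimensional modules.

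Infinite P-dimension is left open in \cite{BW24}. Examples there show that a smallest complete sub-module need not exist. However, these examples are reducible P-modules inducing reducible representations, so they do not decide whether the bijection survives. We determine exactly how far it does.

\medskip\noindent
\underline{\bf Recurrent P-modules.}
Write $C_0=A^*$, $C_1=B^*$ and $C_w=C_{w_1}\cdots C_{w_n}$ for a binary word $w=w_1\cdots w_n$.

\begin{letterdef}\label{def:main}
Let $(A,B,\fH)$ be a P-module. A vector $x\in\fH$ is \emph{Bessel} if
$$\sup_{\|y\|\le1}\ \sum_w|\ip{C_wx,y}|^2<\infty .$$
Let $\fH_\rec$ be the orthogonal complement of the Bessel vectors. The P-module is
\begin{itemize}
\item \emph{recurrent} if $\fH_\rec=\fH$, and \emph{transient} if $\fH_\rec=\{0\}$;
\item \emph{universal} if every square-summable family $(c_w)_w$ of complex numbers has the form $c_w=\ip{C_wx,y}$ with $x,y\in\fH$.
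\end{itemize}
\end{letterdef}

The first two terms are borrowed from the theory of quantum Markov operators \cite{GK12}, applied to $Z\mapsto A^*ZA+B^*ZB$. Full finite dimensional P-modules are recurrent, and so is any P-module with a faithful stationary density matrix (Remark \ref{rem:finite}). The first theorem is the positive half of the picture.

\begin{letterthm}\label{thm:rec}
Let $m=(A,B,\fH)$ be a P-module of any dimension, with $\Pi(m)$ acting on $\scrH$.
\begin{enumerate}
\item The intersection of all complete sub-modules of $\scrH$ is $\fH_\rec$. There is a smallest complete sub-module if and only if $\Pi(m)$ is induced by a recurrent P-module.
\item The functor $\Pi$ is an equivalence from the category of recurrent P-modules to the category of representations of $\cO$ having a smallest complete sub-module.
\item If $m$ is recurrent, then $\Pi(m)$ is irreducible if and only if $m$ is.
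\end{enumerate}
For diffuse P-modules, $\cO$ may be replaced by $F$, $T$ or $V$.
\end{letterthm}

We do not claim the substance of Theorem \ref{thm:rec} as new. It can be assembled from the theory of free semigroup algebras of Davidson--Katsoulis--Pitts, Davidson--Li--Pitts and Kennedy \cite{DKP01,DLP05,Ke11,Ke13}, together with the work of Muhly and Solel \cite{MS11}. In their language, transient means absolutely continuous. We give a short direct proof.

\medskip\noindent
\underline{\bf The trichotomy.}
Theorem \ref{thm:rec} says nothing on irreducible P-modules in the transient case. A representation without a smallest complete sub-module might still have a unique minimal one, or finitely many. Our main result rules this out. Write $\fc=2^{\aleph_0}$, and let $\nu(\sigma)$ be the number of unitary equivalence classes of irreducible P-modules inducing $\sigma$.

\begin{letterthm}\label{thm:main}
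Let $\sigma$ be an irreducible representation of $\cO$, or an irreducible diffuse representation of $F$, $T$ or $V$. Exactly one of the following holds.
\begin{enumerate}
\item Some P-module inducing $\sigma$ is recurrent, and $\nu(\sigma)=1$.
\item The P-modules inducing $\sigma$ are all transient, one of them is not universal, and $\nu(\sigma)=\fc$.
\item The P-modules inducing $\sigma$ are all transient and universal, and $\nu(\sigma)=0$.
\end{enumerate}
\end{letterthm}

Representations of finite P-dimension all fall in the first case. The second case is often easy to recognise: a P-module is not universal as soon as $\|f(A^*,B^*)\|$ is not the largest possible for some polynomial $f$ (Lemma \ref{lem:universal}). This happens for instance if $\|A\|<1$, or if $A,B$ satisfy a polynomial relation. We obtain the exact range of the bijection of \cite{BW24}.

\begin{lettercor}\label{cor:exact}
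For an irreducible P-module $m$ of any dimension, the following are equivalent.
\begin{enumerate}
\item $m$ is recurrent.
\item $\Pi(m)$ is irreducible, and every irreducible P-module inducing it is unitarily equivalent to $m$.
\item $\Pi(m)$ has fewer than $\fc$ irreducible complete sub-modules.
\end{enumerate}
\end{lettercor}

The bijection does extend to new representations, and outside the recurrent class it fails in every possible way.

\begin{letterthm}\label{thm:examples}
For each of $F,T,V,\cO$, the three cases of Theorem \ref{thm:main} occur among diffuse representations of infinite P-dimension. Moreover, some irreducible diffuse P-module induces a representation with no irreducible subrepresentation.
\end{letterthm}

\noindent
{\bf Method.}
Given a sub-module $\fK$ of a transient representation, we build sub-modules $\fK_t$, $0<t<1$, with pairwise trivial intersections. If there are fewer than $\fc$ irreducible sub-modules, then some $\fK_t$ with $t$ small contains none. It then contains a chain of nonzero sub-modules decreasing to zero. The construction forces the small members of this chain to be almost contained in $\fK$ and to approximate a prescribed matrix coefficient. An iteration then shows that $\fK$ is universal, hence reducible.

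The iteration is Scott Brown's \cite{Br78,BFP85}. It was used for isometries with orthogonal ranges by Bercovici \cite{Be98} and Kennedy \cite{Ke11,Ke13}. To our knowledge, the family $\fK_t$ and Theorem \ref{thm:main} are new.

\medskip\noindent
{\bf What remains open.}
We do not classify the transient representations. We show that irreducible P-modules cannot serve as their invariants. Also, the canonical recurrent P-module need not be smaller than $\scrH$: the two coincide in Read's example \cite{Re05}.

\medskip\noindent
\underline{\bf Plan of the article.}
Section \ref{sec:prelim} lists the results that we quote. Section \ref{sec:rec} studies universal P-modules and proves Theorem \ref{thm:rec}. Section \ref{sec:main} is the core of the article and proves Theorem \ref{thm:main} and Corollary \ref{cor:exact}. Section \ref{sec:examples} proves Theorem \ref{thm:examples}.

\section{Preliminaries}\label{sec:prelim}

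\noindent
{\bf Conventions.}
Hilbert spaces are complex, with inner products linear in the first variable. The orthogonal projection onto $\fK$ is $P_\fK$. Words are finite and binary, and $\emptyset$ is the empty word. Sub-modules are closed, and irreducible objects are nonzero.

\subsection{Pythagorean representations}\label{sec:P}
We refer to \cite[Section 2]{BW24} for this subsection. A representation of $\cO$ is a pair of isometries $S_0,S_1$ on $\scrH$ with $S_0S_0^*+S_1S_1^*=1$. We regard it as the P-module $(S_0^*,S_1^*,\scrH)$, and call it transient if this P-module is. A closed subspace is \emph{invariant} if it is stable under $S_0,S_1$. The sub-modules $\fK\subset\scrH$ are the orthogonal complements of the invariant subspaces, and the operators $C_i$ of $\fK$ satisfy $C_iP_\fK=P_\fK S_i$.

The space $\ip{\fK}=\cspan\bigcup_wS_w\fK$ is a subrepresentation. We call $\fK$ \emph{complete} if $\ip\fK=\scrH$, or equivalently if $\fK^\perp$ contains no nonzero sub-module. Put
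$$\Phi(Z)=S_0ZS_0^*+S_1ZS_1^* .$$
If $\fK$ is complete, then $\Phi^n(P_\fK)$ increases strongly to $1$.

The representation $\Pi(m)$ is characterised by containing $m$ as a complete sub-module. A morphism of P-modules is a bounded map intertwining the $A$'s and the $B$'s. It extends uniquely to an intertwiner of the induced representations. The \emph{P-dimension} of a representation is the least dimension of a P-module inducing it.

\subsection{Thompson's groups}\label{sec:Thompson}
A P-module is \emph{diffuse} if $C_{p_1\cdots p_n}^*\to0$ strongly for every infinite binary sequence $p$. The representations it induces are then called diffuse. Let $G$ be $F$, $T$ or $V$. We use two facts.
\begin{itemize}
\item Every P-module inducing a diffuse representation of $G$ is diffuse \cite[Section 2.3]{BW24}.
\item A bounded map between diffuse representations of $\cO$ intertwines $G$ if and only if it intertwines $\cO$ \cite[Corollary 3.2]{BW24}.
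\end{itemize}
Hence all our statements on $F,T,V$ follow from those on $\cO$. From now on we only consider $\cO$.

\subsection{The Fock space}\label{sec:Fock}
Let $\cF$ be the Hilbert space with orthonormal basis $(e_w)$ indexed by words. Put $\Omega=e_\emptyset$, $L_ue_w=e_{uw}$ and $R_ue_w=e_{wu}$. A \emph{Fock map} into a P-module $\fH$ is a bounded operator $X:\cF\to\fH$ with $XL_i=C_iX$. The Bessel vectors are exactly the vectors $X\Omega$. They form a linear subspace, which is stable under the $C_i$ since $C_iX\Omega=XR_i\Omega$. Thus $\fH_\rec$ is a sub-module. A vector $\omega\in\scrH$ is \emph{wandering} if $(S_w\omega)_w$ is orthonormal.

Let $\cA$ be the algebra of noncommutative polynomials $f=\sum f_ws_w$, with the norm $\|f\|=\|f(L)\|$. For $x,y\in\scrH$ and $a,b\in\cF$, define linear functionals on $\cA$ by
$$[x\ot y](f)=\ip{f(S)x,y},\qquad [a\ot b](f)=\ip{f(L)a,b}.$$
We quote four standard results.

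\begin{enumerate}
\item[(F1)] \emph{Wold decomposition} \cite{Po89}. Let $\cN$ be invariant under two isometries $S_0,S_1$ with orthogonal ranges, and put $\mathcal W=\cN\ominus(S_0\cN\oplus S_1\cN)$. Then $\cN=\cN_\infty\oplus\bigoplus_wS_w\mathcal W$, where $\cN_\infty=S_0\cN_\infty\oplus S_1\cN_\infty$. In particular, a unit vector $\omega\in\mathcal W$ is wandering and $\cN\ominus\cspan\{S_w\omega\}$ is invariant.
\item[(F2)] \emph{Commutant lifting} \cite{Po89}. If $\fK\subset\scrH$ is a complete sub-module, then every Fock map into $\fK$ equals $P_\fK X$ for some Fock map $X$ into $\scrH$.
\item[(F3)] \emph{Von Neumann inequality} \cite{Po91}. For every P-module and every $f\in\cA$ we have $\|f(C)\|\le\|f\|$. In particular, $\|[x\ot y]\|\le\|x\|\|y\|$.
\item[(F4)] \emph{Factorisation} \cite{DP99}. The set $\cE=\{[a\ot b]:a,b\in\cF\}$ is a closed linear subspace of $\cA^*$. If $\varphi\in\cE$ and $\|\varphi\|<r$, then $\varphi=[a\ot b]$ with $\|a\|\|b\|<r$.
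\end{enumerate}
Fact (F4) is property $\mathbb A_1(1)$ for the weakly closed algebra generated by $L_0,L_1$. By Ces\`aro summation, the predual of this algebra embeds isometrically in $\cA^*$.

If $X$ is a Fock map into a sub-module $\fK\subset\scrH$, then
\begin{equation}\label{eq:transfer}
[Xa\ot y]=[a\ot X^*y]\quad\text{and}\quad[x\ot y]=[P_\fK x\ot y]
\end{equation}
for all $y\in\fK$, $a\in\cF$ and $x\in\scrH$. By density, if $\scrH$ is transient then every $[x\ot y]$ lies in $\cE$.

\subsection{Markers}\label{sec:markers}
A \emph{prefix code} is a set of words none of which is a prefix of another. When $q$ runs over a prefix code, the $S_q$ have orthogonal ranges. Hence
$$\sum_q\|S_q^*y\|^2\le\|y\|^2\quad\text{and}\quad\Big\|\sum_qS_qZ_q\Big\|^2\le\sum_q\|Z_q\|^2$$
for all vectors $y$ and operators $Z_q$. The same holds for the $L_q$.

Let $v=0^N1$ with $N\geq1$, and let $W$ be the set of words in which $v$ does not occur. Two occurrences of $v$ never overlap. So every word is uniquely of the form $w_0vw_1\cdots vw_n$ with $n\ge0$ and $w_i\in W$, and $\{wv:w\in W\}$ is a prefix code. For $d\in\cD:=\ell^2(W)\subset\cF$ put
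$$\Lambda_d=\sum_{w\in W}d_w\,s_{wv}.$$
The series $\Lambda_d(L)$ and $\Lambda_d(S)$ converge in norm to $\|d\|$ times an isometry, and $\|\Lambda_d(C)\|\le\|d\|$. This way of turning a polynomial into an isometry is also used in \cite[Section 4]{Ke13}.

\section{Universal and recurrent P-modules}\label{sec:rec}

\subsection{Universal P-modules}

\begin{lemma}\label{lem:universal}
A universal P-module is reducible and satisfies $\|f(C)\|=\|f\|$ for all $f\in\cA$.
\end{lemma}

\begin{proof}
Take $x,y$ with $\ip{x,y}=1$ and $\ip{C_wx,y}=0$ for $w\ne\emptyset$. The orthogonal complement of the family $(C_wx)_w$ is a sub-module. It does not contain $y$. It contains $Ay$ and $By$, which are not both zero. So the P-module is reducible.

Fix $f\in\cA$, a number $r>\|f(C)\|$ and a finitely supported unit vector $a\in\cF$. Choose $N$ so that $a$ and $f(L)a$ lie in $\cD$, and put $g=f\Lambda_a=\Lambda_{f(L)a}$. Then $\|g(C)\|\le r$ and $\|g(L)^n\Omega\|=\|f(L)a\|^n$. For each $b\in\cF$, universality gives $x,y$ with $\ip{g(L)^n\Omega,b}=\ip{g(C)^nx,y}$ for all $n$. So the sequence $r^{-n}g(L)^n\Omega$ is weakly bounded, hence bounded. This gives $\|f(L)a\|\le r$, and therefore $\|f\|\le\|f(C)\|$. The reverse inequality is (F3).
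\end{proof}

Universality will always be obtained from the following approximate condition.

\begin{definition}
A sub-module $\fK\subset\scrH$ satisfies $(*)$ if the following holds. For all finitely supported unit vectors $a,b\in\cF$, all $x,y\in\scrH$ and all $\delta>0$, there are $x'\in\scrH$ and $y'\in\fK$ of norm at most $4$ such that
$$\|[x'\ot y']-[a\ot b]\|\le\tfrac25,\qquad\|[x\ot y']\|\le\delta,\qquad\|[x'\ot y]\|\le\delta.$$
\end{definition}

\begin{lemma}\label{lem:Brown}
If $\scrH$ is transient and $\fK\subset\scrH$ satisfies $(*)$, then $\fK$ is universal.
\end{lemma}

\begin{proof}
This is Brown's iteration. Fix $\varphi\in\cE$ and $r>\|\varphi\|$, and put $r_n=2^{-n}r$. Starting from $x_0=y_0=0$, we construct $x_n\in\scrH$ and $y_n\in\fK$ with $\|\varphi-[x_n\ot y_n]\|<r_n$.

By (F4), the functional $\varphi-[x_n\ot y_n]\in\cE$ is within $r_n/20$ of some $\kappa[a\ot b]$, where $a,b$ are finitely supported unit vectors and $0\le\kappa<r_n$. Apply $(*)$ to $a,b,x_n,y_n$ and put
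$$x_{n+1}=x_n+\sqrt\kappa\,x',\qquad y_{n+1}=y_n+\sqrt\kappa\,y'.$$
The new error is at most $r_n/20+2r_n/5+2\delta\sqrt{r_n}$. This is less than $r_{n+1}$ for $\delta$ small.

The increments have norm at most $4\sqrt{r_n}$, so the two sequences converge to some $x\in\scrH$ and $y\in\fK$. Then $\varphi=[x\ot y]=[P_\fK x\ot y]$. Finally, a square-summable family $(c_w)$ equals $(\varphi(s_w))$ for $\varphi=[\Omega\ot\sum\overline{c_w}e_w]$.
\end{proof}

The next lemma is due to Kennedy \cite[Section 4]{Ke13}. We include a short proof.

\begin{lemma}\label{lem:Kennedy}
If $\scrH$ is nonzero and transient, then $\fK=\scrH$ satisfies $(*)$.
\end{lemma}

\begin{proof}
For a Fock map $X$ we have $\Phi^n(XX^*)=X(\sum_{|w|=n}L_wL_w^*)X^*$, which tends strongly to $0$. Moreover, $XX^*$ dominates the rank one operator $\ip{\,\cdot\,,X\Omega}X\Omega$. Since the Bessel vectors are dense, $\Phi^n(K)\to0$ strongly for every positive compact operator $K$.

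Fix $a,b,x,y$ and $\ve>0$. By density we may assume that $x=X\Omega$ for a Fock map $X$. The positive operator
$$K=\sum_{j\ge0}\ip{\,\cdot\,,S_{0^j1}^*x}\,S_{0^j1}^*x$$
has finite trace. As $\Phi$ is unital and positive, we cannot have $XX^*+K\ge\ve$. So there is a unit Bessel vector $u=U\Omega$ with
$$\|X^*u\|^2+\sum_{j\ge0}|\ip{S_{0^j1}u,x}|^2<\ve.$$
Put $v_k=0^k1$ and $U_k=UR_{v_k}$. Then $U_k^*\to0$ strongly.

Fix a word $w$. A nonempty suffix $q$ of $wv_k$ either has the form $0^j1$ or ends with $v_k$. Summing over these suffixes, we get
$$\|X^*U_ke_w\|^2=\|X^*u\|^2+\sum_q|\ip{S_qu,x}|^2\le\ve+\|U_k^*x\|^2.$$
Next let $w'\ne w$. The inner product $\ip{U_ke_w,U_ke_{w'}}$ vanishes unless one of $wv_k,w'v_k$ is the other followed by a nonempty word $q$. In that case $q$ ends with $v_k$, because occurrences of $v_k$ do not overlap, and the inner product has modulus $|\ip{S_qu,u}|$. Each $q$ arises from at most two words $w'$. Hence
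$$\|U_k^*U_ke_w-e_w\|^2\le2\|U_k^*u\|^2\longrightarrow0.$$

Take $x'=U_ka$ and $y'=U_kb$. Their norms tend to $1$. By \eqref{eq:transfer} we have $[x'\ot y']\to[a\ot b]$ and $[x'\ot y]\to0$ in norm, and $\limsup_k\|[x\ot y']\|\le\sqrt\ve\sum_w|b_w|$. It remains to choose $\ve$ small and then $k$ large.
\end{proof}

\subsection{The smallest complete sub-module}

\begin{proof}[Proof of Theorem \ref{thm:rec}]
{\bf Claim 1.} Every complete sub-module $\fK\subset\scrH$ satisfies $\fK_\rec=\scrH_\rec$.

Apply (F1) to $\cN=\fK^\perp$. The space $\cN_\infty$ is a sub-module, so it is zero. Thus $\fK^\perp$ is spanned by Bessel vectors, and $\scrH_\rec\subset\fK$. By (F2), the Bessel vectors of $\fK$ are exactly the projections of those of $\scrH$. The claim follows.

\smallskip\noindent
{\bf Claim 2.} If $\scrH_\rec\ne\scrH$, then there is an isometric Fock map $J:\cF\to\scrH$.

We need a wandering vector. Fact (F1) provides one unless the invariant subspace $\scrH_\rec^\perp$ is a subrepresentation. In that case it is nonzero and transient, hence universal by Lemmas \ref{lem:Brown} and \ref{lem:Kennedy}. Take $x,y$ with $\ip{x,y}=1$ and $\ip{S_wx,y}=0$ for $w\ne\emptyset$. Then $\cN=\cspan\{S_wx\}$ differs from $S_0\cN\oplus S_1\cN$, and (F1) applies to $\cN$.

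\smallskip
We now prove (1). By Claim 1, $\fH_\rec=\scrH_\rec$ lies in every complete sub-module. For the converse we may assume $\scrH_\rec\ne\scrH$. Let $X$ be a Fock map with $\|X\|<1$. Then $J+X$ is bounded below, so $\cN_X=(J+X)\cF$ is closed and invariant. Since $\sum_{|w|=n}S_wS_w^*=1$, a sub-module contained in $\cN_X$ lies in
$$\bigcap_n\sum_{|w|=n}S_w\cN_X=(J+X)\bigcap_n\sum_{|w|=n}L_w\cF=\{0\}.$$
So $\cN_X^\perp$ is complete. A vector lying in all complete sub-modules is thus orthogonal to $J\Omega$ and to every $(J+X)\Omega$. It is therefore orthogonal to all Bessel vectors.

It follows that a smallest complete sub-module exists exactly when $\scrH_\rec$ is complete. By Claim 1, this happens exactly when some complete sub-module is recurrent.

For (2), let $\Theta:\scrH\to\scrH'$ be an intertwiner. If $X$ is a Fock map into $\scrH'$, then $\Theta^*X$ is a Fock map into $\scrH$. Hence $\Theta\scrH_\rec\subset\scrH'_\rec$. So if $m,m'$ are recurrent, every intertwiner $\Pi(m)\to\Pi(m')$ restricts to a morphism $m\to m'$, of which it is the unique extension. Thus $\Pi$ is fully faithful on recurrent P-modules, and (1) describes its essential image.

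For (3), let $m$ be recurrent. If $\Pi(m)$ is irreducible, then every nonzero sub-module is complete and so contains $\fH$. Hence $m$ is irreducible. If $p\ne0,1$ is a projection commuting with $\Pi(m)$, then $p\fH\subset\fH$ by (2). This sub-module is nonzero and proper because $\fH$ is complete.
\end{proof}

\begin{remark}\label{rem:finite}
\begin{enumerate}
\item If $\dim\fH<\infty$, then $\fH_\rec$ is complete, so we recover the smallest complete sub-module of \cite{BW24}. Indeed, the subrepresentation $\scrH'=\ip{\fH_\rec}^\perp$ is transient, and $\fH'=P_{\scrH'}\fH$ is a finite dimensional complete sub-module of it. By Claim 1, every vector of $\fH'$ is Bessel. Summing over an orthonormal basis shows that $\sum_wC_wC_w^*=\sum_{n\ge0}1$ is bounded on $\fH'$. So $\fH'=\{0\}$. In particular, nonzero transient representations have infinite P-dimension.
\item Suppose that $A\rho A^*+B\rho B^*=\rho$ for an injective positive trace class operator $\rho$. For a Fock map $X$ we have $\operatorname{tr}(X^*\rho X)=\sum_{n\ge0}\ip{\rho X\Omega,X\Omega}$, which forces $X\Omega=0$. So the P-module is recurrent.
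\end{enumerate}
\end{remark}

\section{Irreducible sub-modules of transient representations}\label{sec:main}

Until the end of Proposition \ref{prop:key} we fix finitely supported unit vectors $a,b\in\cF$. We choose $N$ larger than the length of every word in their supports, and use $v=0^N1$, $W$, $\cD$ and $\Lambda_d$ as in Section \ref{sec:markers}. Note that $a,b\in\cD$.

\subsection{A quotient of the Fock space}
Define $\pi:\cF\to\cD$ by
$$\pi\,e_{w_0vw_1\cdots vw_n}=3^{-n}\,\overline{b_{w_1}\cdots b_{w_n}}\;e_{w_0}\qquad(w_i\in W).$$
The rows of this matrix have disjoint supports and squared norm $\sum_n9^{-n}=9/8$. So $\pi$ is a bounded idempotent onto $\cD$. For $d\in\cD$, $w\in W$ and $h\in\cF$ we have
\begin{gather}
\pi\pi^*d=\tfrac98d,\qquad\|\pi^*d-d\|=\|d\|/\sqrt8,\qquad\pi^*e_w=L_w\pi^*\Omega,\label{eq:pi}\\
\pi L_i=\pi L_i\pi,\qquad\pi\Lambda_d(L)h=\tfrac13\ip{\pi h,b}\,d.\label{eq:loop}
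\end{gather}
Both identities in \eqref{eq:loop} are checked on basis vectors. For the first, note that the factorisation of $iw_0vw_1\cdots vw_n$ is that of $iw_0$ followed by $vw_1\cdots vw_n$. In particular, $I:=\ker\pi$ is invariant under $L_0,L_1$, and $I^\perp=\pi^*\cD$.

Put $\xi=\pi^*\Omega/\|\pi^*\Omega\|$, and for $l\ge0$ put
$$p_l=v\,1^{N+l}\,0,\qquad u_l=L_{p_l}\xi .$$
The words $p_l$ form a prefix code. We have $\pi\xi\in\C\Omega$, and $\pi e_{p_l}=0$ because $b$ vanishes at $1^{N+l}0\in W$. So $u_l\in I$. Moreover $L_1^*u_l=0$, and $L_0^*u_l=L_w\xi\in I^\perp$ where $w=0^{N-1}1^{N+l+1}0\in W$. Thus $u_l$ is a unit vector of $I\ominus(L_0I\oplus L_1I)$. Let $E_l:I\to\cF$ be the adjoint of the isometry $e_w\mapsto L_wu_l$. By (F1),
\begin{equation}\label{eq:E}
\|E_l\|\le1,\qquad E_lu_l=\Omega,\qquad E_lL_i=L_iE_l\ \text{ on }I.
\end{equation}

\begin{lemma}\label{lem:extract}
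Let $\fM\subset\scrH$ be a sub-module and let $z\in\fM$ be nonzero. Suppose that for infinitely many $l$ there is a Fock map $U_l:\cF\to\fM$ with $\|U_l|_I\|\le1$ and $U_lu_l=z$. Then, along these $l$, there are $x_l',y_l'\in\fM$ such that
\begin{enumerate}
\item $\limsup\|x_l'\|\le3$ and $\|y_l'\|\le3$;
\item $\limsup\|[x_l'\ot y_l']-[a\ot b]\|\le1/\sqrt8$;
\item $\|[x_l'\ot y]\|\to0$ for every $y\in\ip\fM$.
\end{enumerate}
\end{lemma}

\begin{proof}
Here $C_0,C_1$ are the operators of $\fM$. By \eqref{eq:loop}, for $h\in\cF$ the two vectors
\begin{equation}\label{eq:inI}
h-3\Lambda_{\pi h}(L)b\qquad\text{and}\qquad3\Lambda_b(L)h-\ip{\pi h,b}\,b
\end{equation}
lie in $I$. Both have norm at most $5\|h\|$. Hence every Fock map $U:\cF\to\fM$ satisfies
\begin{align}
\|Uh-3\Lambda_{\pi h}(C)Ub\|&\le5\|U|_I\|\,\|h\|,\label{eq:approx}\\
\|U\|&\le4\|Ub\|+5\|U|_I\|.\label{eq:norm}
\end{align}

\noindent{\bf Step 1: normalisation.}
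Let $\mathcal Z$ be the space of vectors $Ub$, where $U:\cF\to\fM$ is a Fock map vanishing on $I$. It is closed by \eqref{eq:norm}. Subtracting such a map from $U_l$ does not affect the hypotheses, so we may assume that $U_lb\perp\mathcal Z$. Now
$$\|z\|^2=\ip{U_lL_{p_l}\xi,z}=\ip{U_l\xi,S_{p_l}^*z}\le\|U_l\|\,\|S_{p_l}^*z\|.$$
Since the $p_l$ form a prefix code, $S_{p_l}^*z\to0$. So $\|U_l\|\to\infty$, and $\|U_lb\|\to\infty$ by \eqref{eq:norm}. Replace $U_l$ by $U_l/\|U_lb\|$ for $l$ large. Then $z_l:=U_lb$ is a unit vector orthogonal to $\mathcal Z$, and
$$\ve_l:=\|U_l|_I\|\longrightarrow0.$$
By \eqref{eq:norm} the sequence $(U_l)$ is bounded. Any weak operator cluster point $U$ is a Fock map vanishing on $I$ with $Ub\perp\mathcal Z$. So $Ub=0$, and $U=0$ by \eqref{eq:norm}. Therefore $U_l\to0$ in the weak operator topology.

\smallskip\noindent{\bf Step 2: the vectors.}
Put $x_l'=U_la$ and $y_l'=3\Lambda_b(C)^*z_l$. Since $\pi a=a$, inequality \eqref{eq:approx} gives $\|x_l'\|\le3+5\ve_l$, which proves (1). For $h\in\cF$ we have $\ip{U_lh,y_l'}=\ip{3U_l\Lambda_b(L)h,z_l}$. Using the second vector of \eqref{eq:inI}, we get
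$$|\ip{U_lh,y_l'}-\ip{h,\pi^*b}|\le5\ve_l\|h\|.$$
Thus $U_l^*y_l'\to\pi^*b$ in norm. Since $[x_l'\ot y_l']=[a\ot U_l^*y_l']$, assertion (2) follows from \eqref{eq:pi}.

\smallskip\noindent{\bf Step 3: vanishing.}
The vectors $y\in\scrH$ with $\|[x_l'\ot y]\|\to0$ form a closed subspace $\mathcal Y$. For $y\in\fM$, inequality \eqref{eq:approx} and the Cauchy--Schwarz inequality give
$$\|U_l^*y\|\le4\Big(\sum_{w\in W}|\ip{z_l,S_{wv}^*y}|^2\Big)^{1/2}+5\ve_l\|y\|.$$
We have $z_l\to0$ weakly and $\sum_{w\in W}\|S_{wv}^*y\|^2\le\|y\|^2$. By dominated convergence $U_l^*y\to0$. So $\fM\subset\mathcal Y$ by \eqref{eq:transfer}.

Write $f\in\cA$ as $f_\emptyset+s_0f^0+s_1f^1$. Then $f^i(L)=L_i^*(f(L)-f_\emptyset)$, so $\|f^i\|\le2\|f\|$. Moreover
$$[x_l'\ot S_iy](f)=f_\emptyset\ip{x_l',S_iy}+[x_l'\ot y](f^i).$$
Since $x_l'\to0$ weakly, $\mathcal Y$ is invariant. Hence it contains $\ip\fM$.
\end{proof}

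\subsection{A one-parameter family of sub-modules}

\begin{proposition}\label{prop:family}
Let $\scrH$ be separable and transient, and let $\fK\ne\scrH$ be a complete sub-module. There are a vector $\omega\in\scrH$, a constant $\gamma>0$ and nonzero sub-modules $\fK_t\subset\scrH$, $0<t<1$, with the following properties.
\begin{enumerate}
\item $\fK_s\cap\fK_t=\{0\}$ for $s\ne t$.
\item Every nonzero sub-module $\fM\subset\fK_t$ satisfies the hypothesis of Lemma \ref{lem:extract} for some $z$.
\item Every sub-module $\fM\subset\fK_t$ satisfies $\|P_\fM P_{\fK^\perp}\|\le\gamma\,(t+\|P_\fM\omega\|)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $\cN=\fK^\perp$. Since $\fK$ is proper and complete, (F1) gives a unit vector $\omega\in\cN\ominus(S_0\cN\oplus S_1\cN)$. We identify $\cF$ with a subspace of $\cN$ via $e_w=S_w\omega$. Let $q_l=10^l1$ for $l\ge0$. A word is either empty, or of the form $0^l1$, or ends with $0$, or ends with exactly one $q_l$, and these cases are exclusive. Consider the invariant subspace
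$$\cN_1=(\cN\ominus\cF)\oplus R_0\cF\oplus\bigoplus_{l\ge0}R_{q_l}I,$$
in which each summand is invariant. Its complement in $\cN$ is
$$\cN\ominus\cN_1=\C\Omega\oplus\cspan\{e_{0^l1}:l\ge0\}\oplus\bigoplus_{l\ge0}R_{q_l}\pi^*\cD.$$

Choose Fock maps $X_l:\cF\to\scrH$, $l\ge0$, of norm at most $1$, so that the $X_l\Omega$ span a dense subspace and each map is repeated infinitely often. Define $Y:\cN_1\to\scrH$ to be zero on the first two summands, and by
$$YR_{q_l}h=2^{-l-1}X_lE_lh\qquad(h\in I)$$
on the others. By \eqref{eq:E}, $\|Y\|\le1$ and $YS_i=S_iY$ on $\cN_1$. For $0<t<1$ the operator $1-tYP_{\cN_1}$ is invertible. So $(1-tY)\cN_1$ is a proper closed invariant subspace, and
$$\fK_t:=\big((1-tY)\cN_1\big)^\perp$$
is a nonzero sub-module.

\smallskip\noindent{\it Proof of (1).}
A vector in $\fK_s\cap\fK_t$ is orthogonal to $Y\cN_1$. This space contains every $X_l\Omega$, so it is dense.

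\smallskip\noindent{\it Proof of (2).}
Let $\fM\subset\fK_t$ be a nonzero sub-module and put $P=P_\fM$. Then
\begin{equation}\label{eq:relation}
Pn=t\,PYn\qquad(n\in\cN_1).
\end{equation}
So the Fock map $U_l=2^{l+1}t^{-1}PR_{q_l}:\cF\to\fM$ agrees with $PX_lE_l$ on $I$. Hence $\|U_l|_I\|\le1$ and $U_lu_l=PX_l\Omega$. Some vector $z=PX_l\Omega$ is nonzero, and it occurs for infinitely many $l$.

\smallskip\noindent{\it Proof of (3).}
By \eqref{eq:relation}, $P$ has norm at most $t$ on $\cN_1$. A dense subspace of $\cN\ominus\cN_1$ is formed by the finite sums
$$g=\alpha\Omega+\sum_l\alpha_le_{0^l1}+\sum_lR_{q_l}\pi^*d_l,$$
where the $d_l\in\cD$ are finitely supported. Write $\hat b=\sum b_ws_w\in\cA$, and attach to $g$ the polynomial
$$f=\alpha+\sum_l\alpha_ls_{0^l1}+\frac{27}8\sum_l\Lambda_{d_l}\,\hat b\,s_{q_l}.$$
By \eqref{eq:pi} and \eqref{eq:loop} we have $\frac{27}8\Lambda_d(L)b-\pi^*d\in I$ for $d\in\cD$. Therefore $f(S)\omega-g\in\cN_1$.

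The three families $(0^l1)_l$, $(q_l)_l$ and $(wv)_{w\in W}$ are prefix codes. In particular,
$$\Big\|\sum_l\Lambda_{d_l}\hat b\,s_{q_l}\Big\|^2=\Big\|\sum_{w\in W}s_{wv}\,\hat b\sum_l(d_l)_ws_{q_l}\Big\|^2\le\|\hat b\|^2\sum_l\|d_l\|^2.$$
So $\|f\|\le\gamma_0\|g\|$ for a constant $\gamma_0$ depending only on $b$. Since $Pf(S)=Pf(S)P$, we obtain
$$\|Pg\|\le\|f\|\,\|P\omega\|+t\,\|f(S)\omega-g\|\le(\gamma_0+1)(t+\|P\omega\|)\,\|g\|.$$
Thus (3) holds with $\gamma=\gamma_0+2$.
\end{proof}

\subsection{Counting irreducible sub-modules}

\begin{proposition}\label{prop:key}
Let $\scrH$ be separable and transient, with fewer than $\fc$ irreducible sub-modules. Let $\fK\ne\scrH$ be a complete sub-module, and let $x,y\in\scrH$ and $\delta>0$. Then there are $x'\in\scrH$ and $y'\in\fK$ of norm at most $4$ with
$$\|[x'\ot y']-[a\ot b]\|\le\tfrac25\quad\text{and}\quad\|[x\ot y']\|\le\delta.$$
If the representation is irreducible, we can also arrange that $\|[x'\ot y]\|\le\delta$.
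\end{proposition}

\begin{proof}
Fix $\ve>0$ and apply Proposition \ref{prop:family}. An irreducible sub-module lies in at most one $\fK_t$. So there is $t<\ve/(2\gamma)$ such that $\fK_t$ contains no irreducible sub-module.

Take a maximal chain of nonzero sub-modules of $\fK_t$. Its intersection is zero, since otherwise it would be irreducible. The corresponding projections therefore decrease strongly to $0$. So some member $\fM$ of the chain satisfies $\|P_\fM\omega\|<\ve/(2\gamma)$ and $\|P_\fM x\|<\ve$. It follows that $\|P_{\fK^\perp}P_\fM\|<\ve$.

Take $x_l',y_l'\in\fM$ from Lemma \ref{lem:extract}, and put $x'=x_l'$ and $y'=P_\fK y_l'$ with $l$ large. Then $\|x'\|\le4$, $\|y'\|\le3$ and $\|y'-y_l'\|\le3\ve$. Since $[x\ot y_l']=[P_\fM x\ot y_l']$, we get
$$\|[x\ot y']\|\le3\ve(1+\|x\|),\qquad\|[x'\ot y']-[a\ot b]\|\le\tfrac1{\sqrt8}+13\ve.$$
As $1/\sqrt8<2/5$, the first assertion holds for $\ve$ small. If the representation is irreducible, then $\ip\fM=\scrH$, and Lemma \ref{lem:extract}(3) gives the second.
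\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\sigma$ be an irreducible representation of $\cO$ on $\scrH$. Then $\scrH$ is separable and every nonzero sub-module is complete. So, up to unitary equivalence, the P-modules inducing $\sigma$ are the nonzero sub-modules of $\scrH$. An equivalence between two of them extends to an intertwiner of $\sigma$, which is a scalar. Equivalent sub-modules are thus equal. Hence $\nu(\sigma)$ is the number of irreducible sub-modules of $\scrH$, and $\nu(\sigma)\le\fc$.

Suppose that $\scrH_\rec\ne\{0\}$. By Theorem \ref{thm:rec} and Claim 1 of its proof, this sub-module is recurrent and lies in every nonzero sub-module. So it is the only irreducible one, and we are in case (1).

Suppose that $\scrH_\rec=\{0\}$. By the same claim, all nonzero sub-modules are transient. If they are all universal, then $\nu(\sigma)=0$ by Lemma \ref{lem:universal}, and we are in case (3). Otherwise some nonzero sub-module $\fK$ is not universal. It fails $(*)$ by Lemma \ref{lem:Brown}, and so $\fK\ne\scrH$ by Lemma \ref{lem:Kennedy}. If we had $\nu(\sigma)<\fc$, then Proposition \ref{prop:key}, applied to every pair $a,b$, would show that $\fK$ satisfies $(*)$. Hence $\nu(\sigma)=\fc$, and we are in case (2).
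\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:exact}]
By Theorem \ref{thm:rec}, (1) implies (2) and (3). Assume (2). Then $\nu(\Pi(m))=1$, so $\fH_\rec\ne\{0\}$ by Theorem \ref{thm:main}. As $m$ is irreducible, it is recurrent.

Assume (3), and suppose that a projection $p\ne0,1$ commutes with $\Pi(m)$. For $|\lambda|=1$, the sub-modules $(\lambda p+1-p)\fH$ are irreducible and complete. By (3), two of them coincide, which gives $p\fH\subset\fH$. Then $p\fH$ is a nonzero proper sub-module of $\fH$, a contradiction. So $\Pi(m)$ is irreducible and $0<\nu(\Pi(m))<\fc$. Theorem \ref{thm:main} now gives (2).
\end{proof}

\section{Examples and representations from the literature}\label{sec:examples}

The four examples below prove Theorem \ref{thm:examples}. Recall from Remark \ref{rem:finite} that nonzero transient representations have infinite P-dimension.

\subsection{Exactly one irreducible P-module}
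Let $\eta\in\ell^2(\N)$ be a unit vector with $\eta_n>0$ and $\eta_{n+1}/\eta_n\to0$. Write $(\delta_n)_{n\ge0}$ for the standard basis. Define a P-module by
$$A\delta_0=0,\qquad A\delta_{n+1}=\delta_n,\qquad B=\ip{\,\cdot\,,\delta_0}\,\eta.$$
Once its first $k$ coordinates are set to zero, the vector $A^n\eta/\eta_{n+k}$ tends to $\delta_k$ as $n\to\infty$. By induction on $k$, the $A^n\eta$ span a dense subspace. Since $BA^ny=y_n\eta$, every nonzero sub-module contains $\eta$. So the P-module is irreducible. It is diffuse because $A^n\to0$ strongly, $BA^n\eta=\eta_n\eta$ and $\sup_n\eta_n<1$.

The positive operator $\rho=\sum_n\ip{\,\cdot\,,A^n\eta}A^n\eta$ is injective, with trace $\sum_n(n+1)\eta_n^2<\infty$. Since $\ip{\rho\delta_0,\delta_0}=1$, it satisfies $A\rho A^*+B\rho B^*=\rho$. By Remark \ref{rem:finite}, the P-module is recurrent. By Theorem \ref{thm:rec}, it induces an irreducible representation of infinite P-dimension with $\nu=1$. As $\operatorname{tr}(BA^n)=\eta_n$, distinct vectors $\eta$ give inequivalent representations.

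\subsection{The induced product representations of Bergmann and Conti}
Let $z_k=(\alpha_k,\beta_k)$, $k\ge0$, be unit vectors of $\C^2$. Consider the P-module on $\ell^2(\N)$ given by $A\delta_k=\alpha_k\delta_{k+1}$ and $B\delta_k=\beta_k\delta_{k+1}$. By \cite{BC03} (see also \cite[Section 6]{BW24}), the induced representation is irreducible when
$$\sum_k\big(1-|\ip{z_k,z_{k+n}}|\big)=\infty\quad\text{for all }n\ge1.$$
Each $\delta_k$ is Bessel, because $C_w\delta_k=0$ for $|w|>k$. Moreover,
$$\|AB-BA\|\le1<\sqrt2=\|s_0s_1-s_1s_0\|.$$
So the P-module is transient and, by Lemma \ref{lem:universal}, not universal. Hence \emph{every} irreducible induced product representation has $\nu=\fc$. For a diffuse example, take $z_k=(1,-1)/\sqrt2$ when $k$ is a square and $z_k=(1,1)/\sqrt2$ otherwise.

\subsection{No irreducible P-module}
We use an inductive limit of Fock spaces, a type of representation that appears in \cite{DKP01}. For $k\ge1$, the operator
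$$\Gamma_k=2^{-k/2}\sum_{|u|=k}R_{uu}$$
is an isometry of $\cF$ commuting with $L_0,L_1$. Let $\scrH$ be the inductive limit of copies of $\cF$ along $\Gamma_1,\Gamma_2,\dots$, with isometries $J_k:\cF\to\scrH$ such that $J_k=J_{k+1}\Gamma_k$. The range of $\Gamma_k$ is orthogonal to $\Omega$. So the formula $S_iJ_k=J_kL_i$ defines a representation $\sigma$ of $\cO$. It is transient, since the $J_k$ are Fock maps whose ranges have dense union.

\begin{proposition}
The representation $\sigma$ is diffuse and irreducible, and $\nu(\sigma)=0$.
\end{proposition}

\begin{proof}
Put $\psi_k=J_k\Omega$, so that
\begin{equation}\label{eq:psi}
\psi_k=2^{-k/2}\sum_{|u|=k}S_{uu}\psi_{k+1}.
\end{equation}
The projections $S_wS_w^*$ define a spectral measure on the space of infinite binary sequences. The scalar measure $\mu_k$ of $\psi_k$ is the law of $u_ku_ku_{k+1}u_{k+1}\cdots$, where the $u_j$ are independent uniform words of length $j$. Thus $\|S_w^*\psi_k\|^2\le2^{-|w|/2}$. Since the vectors $S_w\psi_k$ are total, $\sigma$ is diffuse.

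\smallskip\noindent{\it Irreducibility.}
Let $w\ne\emptyset$. The scalar measure $\mu_k^w$ of $S_w\psi_k$ is the law of $wu_ku_k\cdots$. For $j\ge k$ put $n_j=2\sum_{k\le i<j}i$. Under $\mu_k$, the digits in positions $n_j+1$ and $n_j+j+1$ agree for all $j$. Under $\mu_k^w$ and for $j\ge|w|$, the second of these digits belongs to the first copy of $u_j$. It is then a fair bit independent of all earlier digits. So $\mu_k$ and $\mu_k^w$ are mutually singular.

Consequently, if $Z$ commutes with $\sigma$, then $Z\psi_k$ and $Z^*\psi_k$ are orthogonal to $S_w\psi_k$ for all $w\ne\emptyset$. This makes each $J_k^*ZJ_k$ a scalar. The ranges of the $J_k$ increase to a dense subspace, so $Z$ is a scalar.

\smallskip\noindent{\it Sub-modules.}
Let $\fK$ be a nonzero sub-module and put $Q=P_{\fK^\perp}$. As $\fK$ is complete, $\Phi^n(Q)\to0$ strongly. For $r\le k$ and $n=k(k+1)-r$, equation \eqref{eq:psi} gives
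$$\ip{\Phi^n(Q)\psi_1,\psi_1}=2^{-r}\sum_{|w|=r}\|QJ_{k+1}e_w\|^2.$$
Hence $QJ_k\to0$ strongly.

We check $(*)$ for $\fK$. Fix $r\geq1$, and for $k\ge r$ consider the isometric Fock map $U_k=J_{k+1}R_{0^r}$. We have $[U_ka\ot U_kb]=[a\ot b]$ and
$$\|U_k^*J_k\|=\|R_{0^r}^*\Gamma_k\|=2^{-r/2}.$$
The ranges of $U_k$ and $J_k$ are invariant, and $J_kJ_k^*\to1$ strongly. So for all $x,y\in\scrH$,
$$\limsup_k\|[x\ot U_kb]\|\le2^{-r/2}\|x\|,\qquad\limsup_k\|[U_ka\ot y]\|\le2^{-r/2}\|y\|.$$
Since $QU_kb\to0$, the vectors $x'=U_ka$ and $y'=P_\fK U_kb$ satisfy $(*)$ when $r$, and then $k$, are large. By Lemmas \ref{lem:Brown} and \ref{lem:universal}, $\fK$ is reducible.
\end{proof}

\subsection{An irreducible P-module with a reducible representation}
Consider the diffuse P-module $\fK=\ell^2(\Z)$ with $A=B=\Sigma/\sqrt2$, where $\Sigma$ is the bilateral shift; compare \cite[Section 4.2]{BW24}. Let $\scrH$ carry the induced representation. The standard basis vectors of $\fK$ are Bessel, so $\scrH$ is transient. Also $\fK\ne\scrH$, because $S_0^*\ne S_1^*$.

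Take $a=\Omega$, $b=(e_0-e_1)/\sqrt2$ and $f=(s_0-s_1)/\sqrt2$. Then $\|f\|=[a\ot b](f)=1$, whereas $[x'\ot y'](f)=0$ for all $x'\in\scrH$ and $y'\in\fK$. By Proposition \ref{prop:key}, $\scrH$ contains $\fc$ irreducible sub-modules. Let $\fM$ be one of them. It is diffuse.

The isometry $S_+=(S_0+S_1)/\sqrt2$ restricts to a unitary of $\fK$, and $\bigcap_nS_+^n\fK^\perp=\{0\}$ by (F1). So $\fK=\bigcap_nS_+^n\scrH$ is stable under the commutant of the representation. This commutant is therefore isomorphic to that of $\Sigma$, which is $L^\infty$ of the circle and has no minimal projection. Hence $\Pi(\fM)\simeq\ip\fM$ has no irreducible subrepresentation. This completes the proof of Theorem \ref{thm:examples}.

\end{document}
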